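\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Images of rational maps via a hyperplane section]{Images of Rational Maps of Projective Spaces via a Hyperplane Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take several linear projections of a projective space, and let $X$ be the closure of their joint image. Binglin Li determined the dimension, multi-degree and Hilbert polynomial of $X$, and showed that $X$ is Cohen--Macaulay. We give a short, self-contained proof of his theorem. We first show that a general hyperplane section of the multi-cone over $X$ is a reduced union of at most two smaller cones of the same kind. Each assertion then follows by induction. No degeneration, polymatroid theory or theorem on multiplicity-free varieties is used.
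\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main Result}
Fix an algebraically closed field $k$, a $k$-vector space $V$ of dimension $r+1$, and proper subspaces $V_1,\dots,V_n$ of $V$. We write $X=X(V_1,\dots,V_n)$ for the closure of the image of
\[
\PP(V)\dashrightarrow \prod_{i=1}^n\PP(V/V_i).
\]
Let $\NN=\mathbb Z_{\ge0}$. For $m\in\NN^n$ and $I\subset[n]=\{1,\dots,n\}$, put $m(I)=\sum_{i\in I}m_i$, $|m|=m([n])$ and $d_I=\dim\bigcap_{i\in I}V_i$. Define
\[
M(h)=\{m\in\NN^n:\ |m|=h,\ \ r+1-m(I)>d_I\ \text{ for all nonempty } I\subset[n]\}.
\]
We prove the following theorem of Li \cite[Theorem 1.1]{Li}.

\begin{Thm}\label{main}
Let $p$ be the largest integer with $M(p)\ne\emptyset$.
\begin{itemize}
\item[(i)] $X$ has dimension $p$. Its multi-degree is $1$ at the elements of $M(p)$ and $0$ elsewhere.
\item[(ii)] $X$ is Cohen--Macaulay, and so is its multi-homogeneous coordinate ring.
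\item[(iii)] The Hilbert polynomial of $X$, in the variables $u_1,\dots,u_n$, is
\[
\sum_{\emptyset\ne T\subset M(p)}(-1)^{|T|-1}\prod_{i=1}^n\binom{u_i+a_{T,i}}{a_{T,i}},
\qquad\text{where } a_{T,i}=\min_{m\in T}m_i .
\]
It equals the Hilbert function of the coordinate ring at every $u\in\NN^n$.
\end{itemize}
\end{Thm}

Li assumes that $\bigcap_iV_i=0$; we will not need this. The assertions about the coordinate ring go beyond his statement, but they too are known \cite{BC,CT}. Our contribution is the proof.

\subsection*{Background and Motivation}
The varieties $X$ occur in the study of limit linear series \cite{EO}, in computer vision \cite{AST}, and as components of special fibers of Mustafin varieties \cite{CHSW}. Their basic properties have been established in several ways.

First, Li \cite{Li} computes the multi-degree by means of moduli functors and gets the Hilbert polynomial from an initial degeneration. For Cohen--Macaulayness he applies Brion's theorem on multiplicity-free subvarieties of flag varieties \cite{Brion}.

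Secondly, Conca, De Negri and Gorla \cite{CDG} recover results of Li from the theory of Cartwright--Sturmfels ideals. Bruns and Conca \cite[Theorem 6.9]{BC} show that the coordinate ring is Cohen--Macaulay, again through Brion's theorem. That theorem has a second proof for products of projective spaces, which uses ideas related to the fiber-full scheme \cite{CCC}.

Finally, Conca and Tsakiris \cite[Theorem 3.9]{CT} found the formula for the Hilbert function that appears below as Proposition \ref{function}, and deduced the multi-degree from it. They choose generic bases and prove that a family of ideals indexed by poset ideals has linear quotients. They also use Edmonds' theorem that a Dilworth truncation is a polymatroid.

The shortest earlier route to the whole of Theorem \ref{main} that we know combines \cite{CT} with Brion's theorem. Here both are replaced by one identity, $xA=\fp\cap\fq$ (Proposition \ref{section}). In it $A$ is the coordinate ring, $x$ is a general linear form on one factor, and the primes $\fp$ and $\fq$ correspond to restricting to a hyperplane of $V$ and to deleting that factor. Apart from this we need only textbook facts about dimension, depth and divisors.

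Two ideas are borrowed. Proposition \ref{order} is the lowest degree part of the primary decomposition of Conca and Herzog \cite[Lemma 3.2]{CH}. We reprove it, and like them we reduce modulo a linear form. The difference is that our form is general inside a single factor, which removes the need for saturation bounds and makes the same form serve in all the later inductions. Also, proving that a ring is Cohen--Macaulay by writing a principal ideal as an intersection of two primes is the method of principal radical systems of Hochster and Eagon \cite{HE}.

\subsection*{Structure of the Paper}
Section 2 describes the coordinate ring of $X$ and proves the identity above. Sections 3, 4 and 5 deduce parts (i), (ii) and (iii) of Theorem \ref{main} in turn.

\section{Descriptions of $X(V_1,\dots,V_n)$}

\subsection{The Coordinate Ring}\label{ring}
Let $S=\Sym(V^*)$, and let $L_i=(V/V_i)^*\subset V^*$ be the space of linear forms vanishing on $V_i$. We work with the tuple $L=(L_1,\dots,L_n)$ and write $X(L)$ for $X$. The space $L_I=\sum_{i\in I}L_i$ has dimension $r+1-d_I$, so $M(h)$ consists of the elements with $|m|=h$ in
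\[
D(L)=\{m\in\NN^n:\ m(I)<\dim L_I\ \text{ for all nonempty } I\subset[n]\}.
\]
For $u\in\NN^n$, let $L^u=L_1^{u_1}\cdots L_n^{u_n}\subset S_{|u|}$ be the span of all products having $u_i$ factors from $L_i$ for each $i$. In particular $L^0=k$. With new variables $t_1,\dots,t_n$, put
\[
A(L)=k[L_1t_1,\dots,L_nt_n]=\bigoplus_{u\in\NN^n}L^ut^u\ \subset\ S[t_1,\dots,t_n].
\]
This is an $\NN^n$-graded domain. A form of multi-degree $u$ on $\prod_i\PP(V/V_i)$ is an element of $\bigotimes_i\Sym^{u_i}L_i$. It vanishes on $X(L)$ exactly when its pullback to $V$, which is its image in $L^u$, is zero. Hence $A(L)$ is the multi-homogeneous coordinate ring of $X(L)$.

For the sake of induction we allow some of the $L_i$ to be zero, except when we speak of the variety $X(L)$. The standard basis of $\mathbb Z^n$ is denoted by $e_1,\dots,e_n$.

\begin{Def}
Suppose $L_i\neq0$. A nonzero form $\ell\in L_i$ is \emph{general} in $L_i$ if, for every $I\subset[n]$,
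\[
\ell\in L_I\quad\Longrightarrow\quad L_i\subset L_I .
\]
Given such an $\ell$, a bar denotes the image in $\bar S=S/\ell S=\Sym((\ker\ell)^*)$. The \emph{restriction} of $L$ is the tuple $\bar L=(\bar L_1,\dots,\bar L_n)$.
\end{Def}

General forms exist, since $k$ is infinite and only finitely many proper subspaces of $L_i$ have to be avoided.

\subsection{Description by Orders of Vanishing}
For $f\in S$, let $\nu_I(f)$ be the largest $a$ such that $f$ lies in the $a$-th power of the ideal generated by $L_I$, with $\nu_I(0)=\infty$. If we choose variables of $S$ that include a basis of $L_I$, then $\nu_I(f)$ is the least degree of a term of $f$ in that basis. Thus $\nu_I(fg)=\nu_I(f)+\nu_I(g)$. A nonzero linear form has $\nu_I=1$ if it lies in $L_I$, and $\nu_I=0$ otherwise. Put
\[
W_u(L)=\{f\in S_{|u|}:\ \nu_I(f)\ge u(I)\ \text{ for all } I\subset[n]\}.
\]

\begin{Prop}[Conca--Herzog]\label{order}
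$L^u=W_u(L)$ for every $u\in\NN^n$.
\end{Prop}

The proof rests on the following lemma.

\begin{Lemma}\label{divide}
Let $\ell$ be general in $L_i$, let $u_i>0$, and let $g\in S_{|u|-1}$. If $\ell g\in W_u(L)$, then $g\in W_{u-e_i}(L)$.
\end{Lemma}

\begin{proof}
Fix $I$. If $\ell\notin L_I$, then $\nu_I(g)=\nu_I(\ell g)\ge u(I)\ge(u-e_i)(I)$. If $\ell\in L_I$, then $L_I=L_J$ for $J=I\cup\{i\}$, and so
\[
\nu_I(g)=\nu_J(\ell g)-1\ \ge\ u(J)-1=(u-e_i)(J)\ \ge\ (u-e_i)(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{order}]
Clearly $L^u\subset W_u(L)$. We prove the reverse inclusion by induction on $|u|+\dim V$. For $u=0$ both sides are $k$. Otherwise choose $i$ with $u_i>0$. If $L_i=0$, both sides are zero. If not, take $\ell$ general in $L_i$ and let $f\in W_u(L)$.

Then $\bar f\in W_u(\bar L)$. By induction this space is $\bar L^u$, the image of $L^u$. Hence $f=f_0+\ell g$ with $f_0\in L^u$ and $g\in S_{|u|-1}$. Since $\ell g=f-f_0\in W_u(L)$, Lemma \ref{divide} and induction give $g\in L^{u-e_i}$. Therefore $f\in L^u$.
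\end{proof}

\subsection{A General Hyperplane Section}\label{cut}
Let $\ell$ be general in $L_i$, and put $A=A(L)$ and $x=\ell t_i\in A$. The \emph{deletion} $L'$ is the tuple obtained from $L$ by replacing $L_i$ with $0$, and $\bar L'$ is obtained from $\bar L$ in the same way. Consider the multi-graded ideals
\[
\fp=\ker\bigl(A\to A(\bar L)\bigr),\qquad
\fq=(L_it_i)=\bigoplus_{u_i>0}L^ut^u .
\]
They are prime, and
\begin{equation}\label{quotients}
A/\fp=A(\bar L),\qquad A/\fq=A(L'),\qquad A/(\fp+\fq)=A(\bar L').
\end{equation}

\begin{Prop}\label{section}
For every $u\in\NN^n$ with $u_i>0$, the sequence
\begin{equation}\label{ses}
0\longrightarrow L^{u-e_i}\xrightarrow{\ \cdot\ell\ }L^u\longrightarrow\bar L^u\longrightarrow0
\end{equation}
is exact. Consequently $xA=\fp\cap\fq$.
\end{Prop}

\begin{proof}
Only exactness in the middle needs proof. An element of $L^u$ that maps to zero has the form $\ell g$, and $g\in L^{u-e_i}$ by Lemma \ref{divide} and Proposition \ref{order}. Thus $xA$ and $\fp\cap\fq$ agree in the degrees with $u_i>0$. In the other degrees both vanish.
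\end{proof}

The set $D(L)$ behaves just as simply under restriction.

\begin{Lemma}\label{shift}
For $m\in\NN^n$, we have $m\in D(\bar L)$ if and only if $m+e_i\in D(L)$.
\end{Lemma}

\begin{proof}
We compare the inequalities $m(I)<\dim\bar L_I$ and $(m+e_i)(I)<\dim L_I$. They are equivalent if $i\in I$, since then $\dim \bar L_I=\dim L_I-1$. They are also equivalent if $\ell\notin L_I$, since then $i\notin I$ and $\dim\bar L_I=\dim L_I$. For any other $I$ we have $L_I=L_{I\cup\{i\}}$. In both systems the inequality for $I$ then follows from the one for $I\cup\{i\}$, and can be dropped.
\end{proof}

\section{Multi-degree of $X(V_1,\dots,V_n)$}

In this section all $L_j$ are nonzero, so $D(L)$ is a finite set containing $0$. Let $h_j$ be the hyperplane class of the $j$-th factor. For $m\in\NN^n$ with $|m|=\dim X$, the multi-degree of $X$ at $m$ is the intersection number $h^m\cdot[X]=h_1^{m_1}\cdots h_n^{m_n}\cdot[X]$. Our goal is:

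\begin{Thm}\label{degree}
Let $m\in\NN^n$.
\begin{itemize}
\item[(a)] If $m$ is maximal in $D(L)$ for the componentwise order, then $|m|=\dim X(L)$.
\item[(b)] If $|m|=\dim X(L)$, then $h^m\cdot[X(L)]$ is $1$ for $m\in D(L)$ and $0$ for $m\notin D(L)$.
\end{itemize}
\end{Thm}

By (a), $\dim X=p$ and $M(p)$ is the set of maximal elements of $D(L)$. So this theorem contains Theorem \ref{main}(i). We first translate Proposition \ref{section} into geometry.

\begin{Lemma}\label{divisor}
Suppose that $\dim L_i\ge2$ and that $\ell$ is general in $L_i$. Then all $\bar L_j$ are nonzero, $\dim X(\bar L)=\dim X(L)-1$, and $h_i\cdot[X(L)]=[X(\bar L)]$.
\end{Lemma}

\begin{proof}
If $\bar L_j=0$, then $L_j=k\ell$, and generality gives $L_i\subset k\ell$, a contradiction. So $X(\bar L)$ is defined. Its ambient space is a product of linear subspaces of the $\PP(V/V_j)$, and it is the subvariety of $X(L)$ given by $\fp$. By \eqref{ses}, the ideals $\fp$ and $xA$ agree in all degrees with $u_i>0$, so they define the same subscheme. Since $x\ne0$ and $A$ is a domain, $X(\bar L)$ is therefore a nonempty Cartier divisor of class $h_i$ on $X(L)$.
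\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
We use induction on $\dim X(L)$. The variety $X(L)$ surjects onto each factor $\PP(V/V_j)$. So if it is a point, then every $L_j$ has dimension one, $D(L)=\{0\}$, and both assertions hold.

Suppose $\dim X(L)>0$. Then some $L_j$ has dimension at least two, and $e_j\in D(L)$. Hence $m\neq0$ in both (a) and (b), and we can choose $i$ with $m_i>0$. If $\dim L_i=1$, then $m\notin D(L)$ and $h_i=0$, and we are done. Otherwise restrict along a general form in $L_i$. By Lemma \ref{shift}, $m$ belongs to $D(L)$ if and only if $m-e_i$ belongs to $D(\bar L)$, and if $m$ is maximal then so is $m-e_i$. By Lemma \ref{divisor}, $\dim X(\bar L)=\dim X(L)-1$ and $h^m\cdot[X(L)]=h^{m-e_i}\cdot[X(\bar L)]$. Both assertions follow by induction.
\end{proof}

\section{Cohen--Macaulayness of $X(V_1,\dots,V_n)$}

We now prove:

\begin{Thm}\label{CM}
The ring $A(L)$ is Cohen--Macaulay for every tuple $L$ of subspaces of $V^*$.
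\end{Thm}

This implies Theorem \ref{main}(ii). Indeed, $X$ is covered by the affine open sets $U=\{x_1\cdots x_n\ne0\}$ with $0\neq x_j\in L_jt_j$. The localization of $A(L)$ at $x_1\cdots x_n$ is the Laurent polynomial ring $\mathcal O(U)[x_1^{\pm1},\dots,x_n^{\pm1}]$, so $\mathcal O(U)$ is Cohen--Macaulay if $A(L)$ is.

Grade $A=A(L)$ by the total degree $|u|$, and take depths at the homogeneous maximal ideal. We use the following standard facts; see \cite[\S\S1.2, 1.5, 2.1]{BH} and \cite[Chapters 10, 13]{Eis}.
\begin{itemize}
\item[(F1)] If $x\in A$ is nonzero and homogeneous of positive degree, then $A$ is Cohen--Macaulay if and only if $\depth A/xA\ge\dim A-1$, that is, if and only if $A/xA$ is Cohen--Macaulay.
\item[(F2)] For an exact sequence $0\to N_1\to N_2\to N_3\to0$ of finitely generated graded $A$-modules, $\depth N_1\ge\min\{\depth N_2,\ \depth N_3+1\}$.
\item[(F3)] The dimension of a finitely generated $k$-domain is the transcendence degree of its fraction field. The quotient by a minimal prime of a nonzero principal ideal has dimension one less.
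\end{itemize}

The smallest interesting case already shows the shape of the argument.

\begin{example}
Let $L_1=L_2=V^*$ have basis $\ell,y$, so that $X$ is the diagonal of $\PP^1\times\PP^1$. With $x_j=\ell t_j$ and $y_j=yt_j$, we have $A=k[x_1,y_1,x_2,y_2]/(x_1y_2-x_2y_1)$. For $i=1$ we get $\fp=(x_1,x_2)$ and $\fq=(x_1,y_1)$. The section $x_1=0$ is a union of two planes. It is Cohen--Macaulay because the planes meet in a line.
\end{example}

In general, two components of the section again meet in codimension one. We keep the notation of Section \ref{cut}.

\begin{Lemma}\label{meet}
If neither of $\fp$ and $\fq$ contains the other, then $\dim A(\bar L')\ge\dim A(\bar L)-1$.
\end{Lemma}

\begin{proof}
Since $\fq\not\subset\fp$, there is $y\in L_i$ with $\bar y\ne0$. Since $\fp\not\subset\fq$, there is a degree $u$ with $u_i=0$ and a nonzero $f\in L^u$ divisible by $\ell$. Write $f=\ell^cg$ with $c\ge1$ and $\bar g\ne0$.

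As $\ell$ is general, every $\lambda\in L_i$ satisfies $\nu_I(\lambda)\ge\nu_I(\ell)$ for all $I$. Hence $\nu_I(\lambda y^{c-1}g)\ge\nu_I(f)\ge u(I)$, and Proposition \ref{order} gives $\lambda y^{c-1}g\in L^u$. This applies in particular to $\lambda=y$. Because $u_i=0$, the quotient
\[
\frac{\bar\lambda}{\bar y}=\frac{\bar\lambda\,\bar y^{\,c-1}\bar g\,t^u}{\bar y^{\,c}\,\bar g\,t^u}
\]
lies in the fraction field $K$ of $A(\bar L')$. So $\bar L_it_i\subset K\cdot\bar yt_i$, and the fraction field of $A(\bar L)$ is $K(\bar yt_i)$. Now apply (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
We use induction on $\sum_j\dim L_j$. If all $L_j$ vanish, then $A=k$. Otherwise choose $L_i\ne0$ and a general $\ell\in L_i$. The three rings in \eqref{quotients} are Cohen--Macaulay by induction, and $xA=\fp\cap\fq$ by Proposition \ref{section}.

If one of $\fp$ and $\fq$ contains the other, then $A/xA$ is $A/\fp$ or $A/\fq$, and (F1) finishes the proof.

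If not, then $\fp$ and $\fq$ are the minimal primes of $xA$. Put $d=\dim A$. By (F3), $A/\fp$ and $A/\fq$ have dimension $d-1$, hence depth $d-1$. By Lemma \ref{meet}, $A/(\fp+\fq)$ has dimension, hence depth, at least $d-2$. Applying (F2) to
\[
0\longrightarrow A/xA\longrightarrow A/\fp\oplus A/\fq\longrightarrow A/(\fp+\fq)\longrightarrow0
\]
gives $\depth A/xA\ge d-1$. By (F1), $A$ is Cohen--Macaulay.
\end{proof}

\section{Hilbert Polynomial of $X(V_1,\dots,V_n)$}

Assume again that all $L_j$ are nonzero. For $m\in\NN^n$, consider the polynomial
\[
b_m(u)=\prod_{j=1}^n\binom{u_j+m_j-1}{m_j},
\qquad\text{where }\ \binom za=\frac{z(z-1)\cdots(z-a+1)}{a!}.
\]

\begin{Prop}[Conca--Tsakiris]\label{function}
For every $u\in\NN^n$, we have $\dim L^u=\sum_{m\in D(L)}b_m(u)$.
\end{Prop}

\begin{proof}
Denote the right side by $P_L(u)$, and use induction on $|u|+\dim V$. For $u=0$ both sides are $1$, since $b_0=1$ and $b_m(0)=0$ for $m\ne0$. Otherwise choose $i$ with $u_i>0$, and restrict along a general form in $L_i$. By Pascal's rule, $b_m(u)-b_m(u-e_i)$ is $b_{m-e_i}(u)$ if $m_i>0$, and it is $0$ if $m_i=0$. So Lemma \ref{shift} and the sequence \eqref{ses} give, respectively,
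\[
P_L(u)=P_L(u-e_i)+P_{\bar L}(u),\qquad
\dim L^u=\dim L^{u-e_i}+\dim\bar L^u .
\]
The first terms on the right agree by induction. If $\dim L_i\ge2$, then all $\bar L_j$ are nonzero by Lemma \ref{divisor}, and the second terms also agree by induction. If $\dim L_i=1$, then $\bar L_i=0$, so $D(\bar L)=\emptyset$ and $\bar L^u=0$, and the second terms both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Proposition \ref{function}, the Hilbert function of $A(L)$ is the polynomial $P_L$. For $a\in\NN^n$, let $B_a=\{m\in\NN^n: m\le a\}$. Summing one coordinate at a time, Pascal's rule gives
\[
\sum_{m\in B_a}b_m(u)=\prod_{j=1}^n\binom{u_j+a_j}{a_j}.
\]
The finite set $D(L)$ is closed downwards in $\NN^n$, and by Theorem \ref{degree}(a) its set of maximal elements is $M(p)$. Hence $D(L)=\bigcup_{a\in M(p)}B_a$. For nonempty $T\subset M(p)$ we have $\bigcap_{a\in T}B_a=B_{(a_{T,1},\dots,a_{T,n})}$. Inclusion--exclusion now turns $P_L(u)=\sum_{m\in D(L)}b_m(u)$ into the stated formula.
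\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. 65 (2013); arXiv:1107.2875.

\bibitem{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331, Amer. Math. Soc., 2003, 13--23.

\bibitem{BC} W.~Bruns and A.~Conca, \emph{Linear resolutions of powers and products}, in: Singularities and Computer Algebra, Springer, 2017, 47--69; arXiv:1602.07996.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CCC} A.~Caminata, Y.~Cid-Ruiz and A.~Conca, \emph{Multidegrees, prime ideals, and non-standard gradings}, Adv. Math. 435 (2023); arXiv:2208.07238.

\bibitem{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels and A.~Werner, \emph{Mustafin varieties}, Selecta Math. 17 (2011).

\bibitem{CDG} A.~Conca, E.~De Negri and E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018); arXiv:1705.00575.

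\bibitem{CH} A.~Conca and J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003); arXiv:math/0210065.

\bibitem{CT} A.~Conca and M.~C.~Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, Algebra Number Theory 16 (2022); arXiv:1910.01955.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{EO} E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear series}, Rend. Circ. Mat. Palermo 62 (2013).

\bibitem{HE} M.~Hochster and J.~A.~Eagon, \emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer. J. Math. 93 (1971), 1020--1058.

\bibitem{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. 2018, no.~13, 4190--4228.

\end{thebibliography}

\end{document}
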